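\documentclass[10pt,aps,prd,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{A calculable ratio of neutrino mass scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In scoto-seesaw models a type-I seesaw gives the atmospheric scale and a dark loop gives the solar one, but the ratio of the two depends on unknown neutrino Yukawa couplings. In this letter we construct a model with spontaneously broken lepton number in which all Yukawa couplings and electroweak vacuum expectation values cancel from this ratio. We then sum its leading logarithms to all orders in closed form: $[(m_3+m_2)/(m_3-m_2)]^4$ equals the factor by which one ratio of scalar quartic couplings changes between the dark matter scale and the seesaw scale. The model requires normal ordering and scalar dark matter. It also turns the measured splittings into an inequality among low-energy quartic couplings that holds for any seesaw scale.
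\end{abstract}

\maketitle

The two scales that govern neutrino oscillations are now known at the percent level. For normal ordering, which a recent global analysis prefers at $3.9\sigma$~\cite{Capozzi}, JUNO finds $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}~{\rm eV}^2$ and $\Delta m^2_{31}=2.509^{+0.027}_{-0.025}\times10^{-3}~{\rm eV}^2$~\cite{JUNO}, so that
\begin{equation}
R_\nu\equiv\left[\frac{\Delta m^2_{31}}{\Delta m^2_{21}}\right]^{1/2}=5.83\pm0.04 .
\label{Rexp}
\end{equation}
The overall size of neutrino masses may be set by physics far beyond our reach. Their ratio, however, could be fixed by couplings that can be measured.

An attractive idea is that $1/R_\nu$ is a loop factor~\cite{GN}. In the scoto-seesaw mechanism~\cite{RSV,ABP} one right-handed (RH) neutrino generates the atmospheric scale at tree level, and a second one generates the solar scale through the scotogenic loop~\cite{Ma06}. Aranda, Bonilla and Peinado~\cite{ABP} obtained both RH masses from the spontaneous breaking of lepton number and estimated
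\begin{equation}
R_\nu\sim\frac{16\pi^2}{\lambda_5}\,\frac{\hat Y\,Y_{N'}}{\tilde Y\,Y_N}\times{\rm number}.
\label{Rold}
\end{equation}
Here $\hat Y$ and $\tilde Y$ are the sums of the squared seesaw and dark Yukawa couplings, and $Y_N$, $Y_{N'}$ set the RH masses. The second factor is arbitrary, and so is the angle between the two Yukawa vectors. Any value of $R_\nu$ can therefore be accommodated. Gauging $B-L$~\cite{LSV} does not remove this freedom.

The closest approach to a prediction has come from discrete dark matter~\cite{DDM}, where the active and dark mediators share a flavor multiplet. In the $A_4$ model of Ref.~\cite{BHMP} both mechanisms use the same three Yukawa couplings, and a numerical scan finds only normal ordering. The recent $D_4$ model of Ref.~\cite{PPT} has five neutrino Yukawa couplings and allows both orderings. In both models $R_\nu$ is fitted at one loop, and it still depends on ratios of Yukawa couplings and of vacuum expectation values (vevs). In a two-doublet model without a dark sector, Ibarra and Simonetto~\cite{IS} showed that a large logarithm brings the loop to the right size. They kept the first power of that logarithm and assumed comparable Yukawa couplings. Here we borrow the common multiplet and the large logarithm from these works. Our aim is to remove the remaining Yukawa and vev ratios, and to sum the logarithms.

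The model adds to the Standard Model (SM) two RH neutrinos $N$ and $N'$, two scalar doublets $\chi$ and $\eta$, and a singlet $\phi$ whose vev $v_\phi/\sqrt2$ breaks lepton number. This is one doublet more than in Ref.~\cite{ABP}. The new doublets carry lepton number, as in Ref.~\cite{Ma01}. We impose the dark parity $\mathbb Z_2$, a flavor parity $\mathbb Z_2^F$, and a symmetry $\mathcal X$ that exchanges the seesaw and dark sectors, see Table~\ref{tab}. Conjugation by $\mathcal X$ gives two further parities, under which $(\chi,N)$ and $(L_3,N)$ respectively are odd.

\begin{table}[h]
\setlength\tabcolsep{0.22cm}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $L_1$ & $L_2$ & $L_3$ & $N$ & $N'$ & $\chi$ & $\eta$ & $\phi$\\
\hline\hline
$SU(2)_L$ & 2 & 2 & 2 & 1 & 1 & 2 & 2 & 1\\
$U(1)_Y$ & $-1/2$ & $-1/2$ & $-1/2$ & 0 & 0 & $1/2$ & $1/2$ & 0\\
$U(1)_L$ & 1 & 1 & 1 & $-1$ & $-1$ & $-2$ & $-2$ & 2\\
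$\mathbb Z_2$ & $+$ & $+$ & $+$ & $+$ & $-$ & $+$ & $-$ & $+$\\
$\mathbb Z_2^F$ & $+$ & $-$ & $+$ & $+$ & $-$ & $+$ & $+$ & $+$\\
image under $\mathcal X$ & $L_1$ & $L_3$ & $L_2$ & $N'$ & $N$ & $\eta$ & $\chi$ & $\phi$\\
\hline
\end{tabular}
\caption{\label{tab} Quantum numbers of the lepton doublets and of the new fields. The discrete symmetries act trivially on the SM Higgs doublet $H$, the quarks and the RH charged leptons.}
\end{table}

The only neutrino Yukawa terms allowed are
\begin{align}
\mathcal L_{\rm ATM}&=-y\,\overline L_3\tilde\chi N-\tfrac12Y_N\,\phi\,\overline{N^c}N+{\rm h.c.},\\
\mathcal L_{\rm DM,SOL}&=-y\,\overline L_2\tilde\eta N'-\tfrac12Y_N\,\phi\,\overline{N'^c}N'+{\rm h.c.},
\end{align}
where $\tilde\chi=i\tau_2\chi^*$, $\tilde\eta=i\tau_2\eta^*$, and $y$ and $Y_N$ can be taken positive. The two Yukawa vectors have equal length and are orthogonal, the latter property being known as form dominance~\cite{CK}. Both RH neutrinos have mass $M=Y_Nv_\phi/\sqrt2$.

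The charged fermions couple only to $H$. As in Ref.~\cite{ABP}, the charged-lepton Yukawa matrix $Y_e$ is left general and supplies the mixing angles. It breaks the flavor parities and $\mathcal X$, and this breaking can be made soft.\footnote{Add heavy vector-like charged singlets $E_i$ with the same discrete charges and lepton number as $L_i$. The couplings $\overline L_iHE_{Ri}$ are then symmetric, and general mass terms $\overline E_{Li}e_{Rj}$ produce a general $Y_e$.} Its relative effect on $R_\nu$ is at most of order $y_\tau^2\ln(M/M_Z)/16\pi^2\lesssim10^{-4}$, which we neglect.

The scalar potential is
\begin{align}
V={}&V_\phi+\mu_H^2H^\dagger H+\mu_\chi^2\chi^\dagger\chi+\mu_\eta^2\eta^\dagger\eta-(A\,\phi H^\dagger\chi+{\rm h.c.})+\frac{\lambda_H}{2}(H^\dagger H)^2\nonumber\\
&+k_1H^\dagger H(\chi^\dagger\chi+\eta^\dagger\eta)+k_2\left(|H^\dagger\chi|^2+|H^\dagger\eta|^2\right)+\frac{\lambda_1}{2}\left[(\chi^\dagger\chi)^2+(\eta^\dagger\eta)^2\right]\nonumber\\
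&+\lambda_3(\chi^\dagger\chi)(\eta^\dagger\eta)+\lambda_4|\chi^\dagger\eta|^2+\frac{\lambda_5}{2}\left[(\chi^\dagger\eta)^2+{\rm h.c.}\right],
\label{V}
\end{align}
where $V_\phi$ contains $|\phi|^2$, $|\phi|^4$, $|\phi|^2H^\dagger H$ and $|\phi|^2(\chi^\dagger\chi+\eta^\dagger\eta)$. The quartic part is the most general invariant one. The symmetry $\mathcal X$ makes $\lambda_5$ real, and rephasing $\eta$ and $L_2$ makes it positive. The terms $A$ and $\mu_\chi^2-\mu_\eta^2$ are all the soft scalar terms that preserve $U(1)_L\times\mathbb Z_2$. Lepton number plays two roles. It forbids bare Majorana masses, which would otherwise be soft terms splitting $N$ from $N'$. It also forbids $(H^\dagger\eta)^2$, so that a single vev will control both neutrino masses.

We absorb the contributions of $v_\phi$ into the mass parameters and take $\mu_\chi^2,\mu_\eta^2>0$, of order ${\rm TeV}^2$. The cubic term then induces $\langle\chi^0\rangle=v_\chi/\sqrt2$, with $v_\chi\simeq Av_\phi v_H/(\sqrt2\mu_\chi^2)$ and $v_H^2+v_\chi^2=(246~{\rm GeV})^2$, while $\langle\eta\rangle=0$. The dark scalars have masses
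\begin{equation}
M^2_{\eta_R,\eta_A}=\mu_\eta^2+\tfrac12\left[(\lambda_3+\lambda_4\pm\lambda_5)v_\chi^2+(k_1+k_2)v_H^2\right],\qquad
M^2_{\eta^\pm}=\mu_\eta^2+\tfrac12\left[\lambda_3v_\chi^2+k_1v_H^2\right],
\end{equation}
so that $M^2_{\eta_R}-M^2_{\eta_A}=\lambda_5v_\chi^2$.

For $Y_e\to0$, the potential and the vevs preserve $L_1$ number and both flavor parities. The light neutrino mass matrix is therefore ${\rm diag}(0,m_2,m_3)$, up to phases, to all orders. For $\lambda_5=0$ there is a further symmetry, $L_2\to e^{i\alpha}L_2$, $\eta\to e^{-i\alpha}\eta$, so $m_2$ vanishes with $\lambda_5$. The seesaw and the scotogenic loop, the latter normalized as in Refs.~\cite{MP,PPT}, give
\begin{equation}
m_3=\frac{y^2v_\chi^2}{2M},\qquad
m_2=\frac{y^2M}{32\pi^2}\left[\frac{t_R\ln t_R}{t_R-1}-\frac{t_A\ln t_A}{t_A-1}\right],\qquad t_{R,A}=\frac{M^2_{\eta_R,\eta_A}}{M^2}.
\end{equation}
The derivative of $t\ln t/(t-1)$ is
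\begin{equation}
h(t)=\frac{t-1-\ln t}{(t-1)^2}=\int_0^1\frac{u\,du}{1+u(t-1)} ,
\label{h}
\end{equation}
and $t_R-t_A=\lambda_5v_\chi^2/M^2$. If $\bar h$ is the average of $h$ over $[t_A,t_R]$, then at this order
\begin{equation}
\frac{m_3}{m_2}=\frac{16\pi^2}{\lambda_5\,\bar h}.
\label{R1}
\end{equation}
This replaces eq.~(\ref{Rold}), and neither $y$ nor $v_\chi$ appears in it. For $t\ll1$ we have $h\simeq-\ln t-1$. Then $m_2/m_3\simeq(\lambda_5/8\pi^2)\ln(M/\mu_0)$, with $\mu_0\simeq\sqrt e\,M_{\eta_A}$ when the splitting is small. For $\lambda_5\lesssim1$ the data call for a large logarithm, so the higher orders have to be summed.

We do this in the effective theory between $\mu_0$ and $M$, taking $\chi$ near the lower scale and the radial mode of $\phi$ near the upper one. We define
\begin{equation}
\tau=\frac{\ln(\mu/\mu_0)}{16\pi^2},\qquad T=\frac{\ln(M/\mu_0)}{16\pi^2},\qquad G=9g^2+3g'^2,
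\end{equation}
and denote $d/d\tau$ by a dot. Soft terms do not enter the running of the quartic couplings or of the dimension-five operators. The dimensionless couplings respect the discrete symmetries, $L_1$ number, and the total number of $\chi$ and $\eta$. The only neutrino mass operators generated are thus
\begin{equation}
\mathcal L_5=\frac{\kappa}{2}\left[(\overline L_3\tilde\chi)^2+(\overline L_2\tilde\eta)^2\right]+\frac{\kappa'}{2}\left[(\overline L_2\tilde\chi)^2+(\overline L_3\tilde\eta)^2\right]+{\rm h.c.},
\end{equation}
where $(\overline L\tilde\chi)^2\equiv(\overline L\tilde\chi)(\tilde\chi^TL^c)$, $\kappa(M)=y^2/M$ and $\kappa'(M)=0$.

The one-loop equations for three doublets are given in eqs.~(28)--(43) of Ref.~\cite{GL}. In our notation they read
\begin{equation}
\dot\kappa=(2\lambda_1-3g^2)\kappa+2\lambda_5\kappa',\qquad
\dot\kappa'=(2\lambda_1-3g^2)\kappa'+2\lambda_5\kappa,
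\label{kap}
\end{equation}
and
\begin{align}
\dot\lambda_1&=12\lambda_1^2+4\lambda_3^2+4\lambda_3\lambda_4+2\lambda_4^2+2\lambda_5^2-G\lambda_1+\tfrac12(S_0+S),\nonumber\\
\dot\lambda_3&=12\lambda_1\lambda_3+4\lambda_1\lambda_4+4\lambda_3^2+2\lambda_4^2+2\lambda_5^2-G\lambda_3+\tfrac12(S_0-S),\nonumber\\
\dot\lambda_4&=(4\lambda_1+8\lambda_3+4\lambda_4-G)\lambda_4+8\lambda_5^2+S,\nonumber\\
\dot\lambda_5&=(4\lambda_1+8\lambda_3+12\lambda_4-G)\lambda_5 .
\label{lam}
\end{align}
The source terms are non-negative:
\begin{equation}
S=3g^2g'^2+2k_2^2,\qquad S_0=\tfrac12(9g^4+3g'^4)+2k^2,\qquad k\equiv2k_1+k_2 .
\end{equation}
The top Yukawa coupling $y_t$ is absent because quarks couple to neither $\chi$ nor $\eta$. Note that $\lambda_5$ stays positive.

The sum and the difference of eqs.~(\ref{kap}) decouple and give
\begin{equation}
(\kappa\pm\kappa')(\mu_0)=\frac{y^2}{M}\,e^{\mp x}\exp\left[-\int_0^T(2\lambda_1-3g^2)\,d\tau\right],\qquad x\equiv2\int_0^T\lambda_5\,d\tau .
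\end{equation}
At $\mu_0$ the masses are $m_3=\kappa v_\chi^2/2$ and $m_2=|\kappa'|v_\chi^2/2$, and the SM running below $\mu_0$ rescales both equally. Hence
\begin{equation}
\frac{m_2}{m_3}=\tanh x,\qquad\text{or equivalently}\qquad\frac{m_3+m_2}{m_3-m_2}=e^{2x}.
\label{tanh}
\end{equation}

The integral $x$ can be evaluated without solving the nonlinear system~(\ref{lam}). Introduce
\begin{equation}
a_0=\lambda_1+\lambda_3,\qquad a_1=\lambda_4+\lambda_5,\qquad a_2=\lambda_4-\lambda_5,\qquad a_3=\lambda_1-\lambda_3 .
\end{equation}
These diagonalize the $\chi$--$\eta$ quartic potential, which becomes $\frac14\sum_{n=0}^3a_nK_n^2$ with $K_{0,3}=\chi^\dagger\chi\pm\eta^\dagger\eta$ and $K_1+iK_2=2\chi^\dagger\eta$. With $\Sigma=a_1+a_2+a_3$ and $Q=a_1^2+a_2^2+a_3^2$, sums and differences of eqs.~(\ref{lam}) give
\begin{align}
\dot a_0&=8a_0^2+2a_0\Sigma+2Q-Ga_0+S_0,\label{a0}\\
\dot a_i&=8a_i^2+(6a_0-2\Sigma-G)\,a_i+S,\qquad i=1,2,3.\label{ai}
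\end{align}
The three $a_i$ obey the same Riccati equation. Therefore
\begin{equation}
\frac{d}{d\tau}(a_i-a_j)=\left[8(a_i+a_j)+6a_0-2\Sigma-G\right](a_i-a_j).
\label{diff}
\end{equation}
In particular their ordering is preserved, as Maniatis and Nachtmann found for the purely scalar two-doublet theory~\cite{MN}. Now consider
\begin{equation}
\rho\equiv\frac{a_3-a_1}{a_3-a_2}=\frac{\lambda_1-\lambda_3-\lambda_4-\lambda_5}{\lambda_1-\lambda_3-\lambda_4+\lambda_5}.
\end{equation}
By eq.~(\ref{diff}), $d\ln|\rho|/d\tau=8(a_1-a_2)=16\lambda_5$, so $\rho(M)=e^{8x}\rho(\mu_0)$. Together with eq.~(\ref{tanh}) this gives our main result,
\begin{equation}
\boxed{\left(\frac{m_3+m_2}{m_3-m_2}\right)^4=\frac{\rho(M)}{\rho(\mu_0)}}\;.
\label{main}
\end{equation}
If $a_3$ coincides with $a_1$ or $a_2$, the right-hand side is to be read as a limit, and eq.~(\ref{tanh}) applies directly.

Eq.~(\ref{main}) sums the leading logarithms in all the scalar, gauge and top couplings. The gauge couplings, the portals to $H$ and the interval $T$ have all dropped out of it. To our knowledge this relation is new. Its corrections come from one-loop matching and two-loop running, and carry a loop factor without a logarithm. We have not computed them, and we expect them to exceed the experimental errors quoted below.

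The first consequence concerns the ordering. With one massless state, inverted ordering requires the two nonzero masses to be in the ratio $0.985$, that is $x\simeq2.4$. We now show that $x<0.7$ whenever the potential is bounded from below at $\mu_0$ and tree-level unitarity holds at $M$. Let
\begin{equation}
s=3\lambda_1+2\lambda_3+\lambda_4=\tfrac12(5a_0+\Sigma).
\end{equation}
On the sphere $K_0=1$ each $K_i^2$ averages to $1/5$, so the quartic potential averages to $s/10$. Boundedness thus gives $s(\mu_0)\ge0$. Unitarity in the gauge-singlet channel gives $s(M)\le8\pi$~\cite{GI}. From eqs.~(\ref{a0}) and (\ref{ai}),
\begin{equation}
\dot s=\tfrac{16}{5}s^2+9Q-\tfrac95\Sigma^2-Gs+\tfrac12(5S_0+3S)\;\ge\;\tfrac{16}{5}s^2+18\lambda_5^2-Gs ,
\end{equation}
where we used $\Sigma^2=(2\lambda_4+a_3)^2\le3(2\lambda_4^2+a_3^2)=3(Q-2\lambda_5^2)$. In particular $s$ stays non-negative. For $m_t\le\mu_0<M\le10^{16}$~GeV we have $G\le4.2$ and $T\le0.201$. Writing $u=1+s$ and applying the arithmetic--geometric mean inequality to each bracket,
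\begin{equation}
\dot u\ge(2u^2+18\lambda_5^2)+(1.2u^2+7.4)-10.6u\ge(12\lambda_5-4.65)\,u .
\end{equation}
Integration gives
\begin{equation}
6x\le\ln(1+8\pi)+4.65\,T<4.2,\qquad\text{so}\qquad\frac{m_2}{m_3}<0.61 .
\end{equation}
The ordering is therefore normal throughout the perturbative parameter space. Then $R_\nu=m_3/m_2=\coth x$, and eq.~(\ref{Rexp}) becomes
\begin{equation}
x=0.1733\pm0.0013,\qquad\frac{\rho(M)}{\rho(\mu_0)}=4.00\pm0.04 .
\label{xexp}
\end{equation}
Alikhanov~\cite{Ali} has noticed empirically that $(R_\nu+1)/(R_\nu-1)$ is very close to $\sqrt2$. The same combination appears in eq.~(\ref{main}), but the model does not single out that value.

The second consequence is a test that does not involve $M$. Suppose that $\lambda_1-\lambda_3-\lambda_4>\lambda_5$ at $\mu_0$. Then $a_3>a_1>a_2$ at every scale, so $0<\rho(M)<1$, and eq.~(\ref{main}) forces $\rho(\mu_0)<e^{-8x}$. This is equivalent to
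\begin{equation}
\left.\frac{\lambda_1-\lambda_3-\lambda_4}{\lambda_5}\right|_{\mu_0}<\coth4x=\frac{R_\nu^4+6R_\nu^2+1}{4R_\nu(R_\nu^2+1)}=1.67\pm0.01 .
\label{test}
\end{equation}
In the opposite case the left-hand side is at most one, so the inequality always holds. One side contains only couplings of TeV-scale particles and the other only oscillation data. No choice of Yukawa couplings or heavy masses could repair a violation. Moreover, $x$ increases strictly with $M$. A measurement of the low-energy couplings, difficult as it would be, would therefore either determine the seesaw scale from $R_\nu$ or exclude the model.

It remains to check that the value of $x$ in eq.~(\ref{xexp}) is reached with perturbative couplings. As an example, take at $\mu_0=1$~TeV
\begin{equation}
\lambda_1=\lambda_3=0.05,\qquad\lambda_4=\lambda_5=0.5,\qquad k_1=k_2=0 .
\label{bench}
\end{equation}
Then $a_2=a_3$ at all scales. Set $\ell=2\lambda_5$, $z=a_0/\ell$ and $\delta=a_2/\ell$, and use $x$ as the evolution variable, with $dx=\ell\,d\tau$. Eqs.~(\ref{a0}) and (\ref{ai}) become
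\begin{equation}
\frac{d\ell}{dx}=(6+6z+10\delta)\ell-G,\qquad
\frac{dz}{dx}=2(1-z+\delta)^2+4\delta^2+\frac{S_0}{\ell^2},\qquad
\frac{d\delta}{dx}=-8\delta(1+\delta)+\frac{S}{\ell^2},
\label{xflow}
\end{equation}
starting from $(\ell,z,\delta)=(1,0.1,0)$. Between $1$~TeV and $10^{13}$~GeV the gauge couplings satisfy $3.1\le G\le4.2$, $3g^2g'^2\le0.18$ and $(9g^4+3g'^4)/2\le0.78$. As long as $|k|\le0.4$ and $|k_2|\le0.1$, we thus have $S\le0.2$ and $S_0\le1.1$. Clearly $\delta\ge0$ and $z\ge0.1$. For $x\le0.1733$, eqs.~(\ref{xflow}) then give in turn
\begin{equation}
\ell\ge\frac{7+4e^{6.6x}}{11}\ge1,\qquad\delta\le0.2x,\qquad z\le0.1+2.9x,\qquad\ln\ell\le6.6x+9.7x^2\le8.3x .
\end{equation}
It follows that $0.09\le T=\int dx/\ell\le0.136$, and the portals do remain in the assumed range.\footnote{The equations of Ref.~\cite{GL}, with the top contribution added, give $\dot k=(6\lambda_H+6y_t^2-G+2k+2s)k+6k_2^2+(9g^4+3g'^4)/2$ and $\dot k_2=(2\lambda_H+6y_t^2-G+4k+2\lambda_1+2\lambda_4)k_2+3g^2g'^2$. We take $\lambda_H\le0.3$ and $y_t^2\le0.8$, as in the SM above $1$~TeV. Both brackets are then at most $4.3+2s$. Since $\int2s\,d\tau=\int(1+5z+3\delta)\,dx<0.49$, the integrating factors are below 3. Hence $0\le k\le3(0.84)(0.136)<0.35$ and $0\le k_2\le3(0.18)(0.136)<0.08$.} The observed ratio is therefore obtained for an $M$ between $10^9$ and $3\times10^{12}$~GeV. Along the way $\lambda_{1,3,4,5}$ stay below $2.3$ and the $\chi$--$\eta$ quartic potential stays positive. By continuity, nearby initial values with $a_2\neq a_3$ work as well.

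For a sharper but approximate picture, drop $S$ and $S_0$ and set $G=3.7$. Then $\delta=0$, $1/(1-z)=10/9+2x$ and $\ell=\tilde\ell\,e^{-G\tau}$, where $\tilde\ell=e^{12x}(1+1.8x)^{-3}$ and $e^{-G\tau}=1-G\int_0^xdx'/\tilde\ell$. At the observed $x$ one has $\tilde\ell\simeq3.5$ and the integral is $0.10$. This gives $M\simeq4\times10^{11}$~GeV and $\lambda_5(M)\simeq1.1$. The atmospheric scale is then reproduced by, for instance, $v_\chi=30$~GeV and $y\approx0.2$. With the same $M$ and the low-energy $\lambda_5$, the one-loop formula~(\ref{R1}) gives $R_\nu\simeq8$. It would thus underestimate $\Delta m^2_{21}/\Delta m^2_{31}$ by almost a factor of two.

We end with the implications for dark matter. In Ref.~\cite{ABP} the candidate could be either a scalar or $N'$. Here the second option is closed. By eq.~(\ref{h}), $h$ is decreasing and $h(1)=1/2$. If $N'$ were the lightest odd particle, eq.~(\ref{R1}) would require $\lambda_5\ge32\pi^2/R_\nu\simeq54$, far beyond perturbativity. The candidate is therefore $\eta_A$. In the example~(\ref{bench}) its mass is $\mu_0/\sqrt e\simeq600$~GeV. For $v_\chi=30$~GeV it lies about $0.4$~GeV below $\eta_R$, enough to forbid inelastic scattering through the $Z$. The charged state is degenerate with it at tree level and is lifted by electroweak loops~\cite{CFS} or by a small negative $k_2$. This is the heavy inert doublet regime, where the thermal abundance can be reproduced for masses above about $0.5$~TeV~\cite{CFS,HLLR}. We have not computed the abundance in this model. The portals $k_{1,2}$, which affect it, can be varied without changing eqs.~(\ref{main}) and (\ref{test}).

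The model does not predict the mixing angles, and, like other high-scale seesaws, it does not explain why the scalar doublets are light. Nor does it make $R_\nu$ a pure number. It makes $R_\nu$ a calculable function of low-energy couplings and of $\ln M$, with no neutrino Yukawa coupling left to adjust.

\end{document}
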